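\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\fD}{\mathfrak D}

\begin{document}

\title{\textbf{Half-Integer Spin Gauge Fields in de Sitter Space:
Covariance and the Sign of the Physical Norm}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massless and partially massless fields of every half-integer spin are
considered in four-dimensional de Sitter space. They correspond to the
discrete series $\Pi^\pm_{p,q}$ with $p\ge q\ge\frac32$. We prove that no
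covariant Gupta--Bleuler quantization of their potentials has a positive
physical space. More precisely, a covariant field can create
$\Pi^\pm_{p,q}$, with a two-point function that is positive on conserved
sources, if and only if it has a Lorentz component $(j,k)$ with
$j+k\ge p\ge|j-k|\ge q$. The linear gauge transformation is arbitrary, and no
Lagrangian, field equation, locality or analyticity is assumed. The proof
rests on a sum rule between the two helicities. For free potentials it pairs
every state of positive norm with a ghost of opposite helicity. Finally, a
covariant, local and normally analytic two-point function with physical space
exactly $\Pi^+_{p,q}\oplus\Pi^-_{p,q}$ is constructed for every spin and
depth. It is a rational function, which we write out for spin $\frac32$.
\end{abstract}

\noindent\textit{Proposed PACS numbers}: 04.62.+v, 11.10.Cd, 02.20.Qs

\section{Introduction}

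The massless spin-$\frac32$ field in de Sitter space was studied in the
ambient formalism by Azizi and Amiri \cite{AA}. They obtained a gauge
invariant field equation, a Gupta--Bleuler triplet whose central part carries
$\Pi^+_{\frac32,\frac32}\oplus\Pi^-_{\frac32,\frac32}$, and a covariant
two-point function in one gauge. Related constructions appear in
\cite{FTT,PET}. An indefinite metric is accepted in such a scheme because one
expects a positive inner product on the central part \cite{SW,Araki}. The sign
of this inner product was not determined in \cite{AA}.

Later work has cast doubt on this expectation. Letsios \cite{L1,L2} showed that
each helicity carries a unitary representation, but that the natural invariant
product has opposite signs on the two helicities. Higuchi and Letsios \cite{HL}
quantized the Hermitian Rarita--Schwinger action and found that half of the
propagating states have negative norm. The same is found for the gravitino of
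$\mathcal N=2$ de Sitter supergravity \cite{PNS,BLT}, and it is argued in
\cite{BL} for the Hermitian actions of strictly massless higher spins. Positive
quantizations have been obtained from gauge fixed modes, either with one
chirality \cite{HL} or without an action \cite{ABLS}. All these results concern
given free equations. They leave open whether positivity and covariance can be
reconciled by another gauge, auxiliary fields, higher derivatives, another
vacuum, or by giving up locality.

In this paper the question is settled for all spins and depths. Here $p$ is the
spin, $q=p$ is the massless case, and $q<p$ is the partially massless case. For
half-integers $p\ge q\ge\frac32$ the results are the following.
\begin{itemize}
\item[i)] A covariant field that is positive on conserved sources does not
create $\Pi^\pm_{p,q}$ unless it has a Lorentz component $(j,k)$ with
$j+k\ge p\ge|j-k|\ge q$ (Theorem~\ref{nogo}). These are the components of a
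field strength and of its derivatives. No symmetric tensor-spinor has one.
\item[ii)] If positivity is not imposed on a free field without such a
component, the forms on the two helicities have opposite signatures
(Theorem~\ref{signature}).
\item[iii)] For each $(p,q)$ there is a covariant, local, normally analytic
two-point function of a potential, with one copy of each helicity and no other
physical state (Theorem~\ref{existence}).
\item[iv)] Every Lorentz type allowed in i) does carry a positive covariant
two-point function (Theorem~\ref{converse}).
\end{itemize}
For $q=p$ the condition in i) reads $|j-k|=p$. This is Weinberg's condition for
a massless field on a Hilbert space in Minkowski space \cite{Weinberg}. There it
is evaded by gauge invariance and an indefinite metric. In de Sitter space this
way out is closed to fermions.

We set $c=\hbar=H=1$. Section 2 fixes the notations and gives the ladder
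identities of the de Sitter algebra. Section 3 defines the class of gauge
fields and determines which Lorentz types can carry the discrete series. The
sum rule and the first two theorems are obtained in Section 4. The two-point
functions are constructed in Section 5, and Section 6 contains the
conclusions. Three computations are placed in the Appendix.

\section{Notations and ladder operators}

De Sitter space is $X=\{x\in\mathbb R^5:\ x^2=-1\}$, with
$\eta=\mathrm{diag}(1,-1,-1,-1,-1)$. The transverse projector is
$\theta_{\alpha\beta}=\eta_{\alpha\beta}+x_\alpha x_\beta$. We take
$\{\gamma^\alpha,\gamma^\beta\}=2\eta^{\alpha\beta}$ and
$\bar\Psi=\Psi^\dagger\gamma^0$.

Let $G$ be the double cover of $SO_0(1,4)$. Its maximal compact subgroup is
$K=SU(2)\times SU(2)$, and the stabilizer of $o=(0,0,0,0,1)$ is the Lorentz
group $SL(2,\mathbb C)$. For either subgroup, the finite-dimensional
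representation with spins $(j,k)$ is said to have \emph{type}
$(r,m)=(j+k,j-k)$. Under the common rotation subgroup
$K\cap SL(2,\mathbb C)$ it contains the spins $|m|,|m|+1,\dots,r$.

The boosts $B_a$ and rotations $R_{ab}$, $a,b=1,\dots,4$, are taken
anti-Hermitian:
\begin{equation}\label{comm}
[B_a,B_b]=R_{ab},\qquad [R_{ab},B_c]=\delta_{bc}B_a-\delta_{ac}B_b .
\end{equation}
The Casimir operators of $K$ are $C_K=-\sum_{a<b}R_{ab}^2$ and
$W_0=-(R_{12}R_{34}+R_{13}R_{42}+R_{14}R_{23})$. On the type $(r,m)$ they
equal $r(r+2)+m^2$ and $(r+1)m$. With $W_a=[B_a,W_0]$, the Casimir operators of
$G$ are
\begin{equation}\label{cas}
Q^{(1)}=-\sum_aB_a^2-C_K,\qquad Q^{(2)}=\sum_aW_a^2-W_0^2 .
\end{equation}

We fix $p\ge q\ge1$, with $2p$ and $p-q$ integers. Integer spins are kept for
comparison. The representation $\Pi^\pm_{p,q}$ contains once each $K$-type with
$r\ge p\ge\pm m\ge q$ and $r-p\in\mathbb Z$, and no others
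\cite{Dixmier,Takahashi}. Its Casimir values are
\begin{equation}\label{chi}
Q^{(1)}=\kappa_p\equiv2-p(p+1)-q(q-1),\qquad Q^{(2)}=-p(p+1)q(q-1).
\end{equation}
This pair of numbers is denoted by $\chi_p$. We write $\kappa_s$ and $\chi_s$
when $p$ is replaced by $s$ at fixed $q$.

The central operators
\begin{equation}\label{Y}
Y_s=Q^{(2)}-s(s+1)Q^{(1)}-(s-1)s(s+1)(s+2)=Y_{-s-1}
\end{equation}
will be used throughout. They satisfy
\begin{align}
Y_s(\chi_p)&=(p-s)(p+s+1)(s-q+1)(s+q),\label{Yval}\\
Y_s-Y_{q-1}&=-(s-q+1)(s+q)\,(Q^{(1)}-\kappa_s).\label{Ydiff}
\end{align}

By a \emph{module} we mean a representation $M$ of the Lie algebra that is an
algebraic direct sum of $K$-types. It need not be irreducible or unitary, and
the Casimir operators need not be diagonalizable. Let $M^{r,m}$ be the
multiplicity space of the type $(r,m)$, with $M^{r,m}=0$ for $r<|m|$. The
reduced matrix elements of the boosts are four operators
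\[
u_\pm:M^{r,m}\to M^{r,m\pm1},\qquad v_\pm:M^{r,m}\to M^{r\pm1,m}.
\]
They commute with all maps of modules. They can be normalized so that $u_-,v_-$
are adjoint to $u_+,v_+$ for every invariant sesquilinear pairing, and so that
on $M^{r,m}$
\begin{equation}\label{ladder}
u_-u_+=Y_m,\quad u_+u_-=Y_{m-1},\quad v_-v_+=-Y_{r+1},\quad v_+v_-=-Y_r .
\end{equation}
Moreover, for $r+m>0$,
\begin{equation}\label{square}
u_-v_+=c_{r,m}\,v_+u_-,\qquad c_{r,m}\neq0 .
\end{equation}
For irreducible unitary representations these relations follow from Dixmier's
matrix elements \cite{Dixmier}. We need them in arbitrary modules, and prove
them in Appendix A.1.

For $m\ge0$ we have $u_+^{\,r-m+1}=0$ on $M^{r,m}$, and similarly with $u_-$
for $m\le0$. Hence (\ref{ladder}) gives
\begin{equation}\label{product}
\prod_{s=|m|}^{r}Y_s=0\quad\text{on }M^{r,m},
\end{equation}
where $s$ runs in unit steps. We set
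\[
Y=Y_{q-1},\qquad Z=\prod_{s=q}^{p-1}(Q^{(1)}-\kappa_s).
\]
Empty products equal one. The numbers $\kappa_q,\dots,\kappa_p$ are distinct, so
$Z(\chi_p)\ne0$. By (\ref{Ydiff}) and (\ref{product}),
\begin{equation}\label{modY}
(Q^{(1)}-\kappa_p)\,Z=Y\times(\text{a polynomial in }Q^{(1)},Q^{(2)})
\quad\text{on }M^{p,\pm q}.
\end{equation}

Two symmetries will be useful. First, the reflection $x^1\to-x^1$ preserves the
Casimir operators and reverses $m$, so every statement below has a mirror image.
Second, the complexified Lie algebras of $K$ and $SL(2,\mathbb C)$ are
conjugate under $SO(5,\mathbb C)$. Therefore (\ref{ladder})--(\ref{product})
also hold for Lorentz types, in any representation of the Lie algebra that is
a sum of Lorentz types.

\section{Gauge fields and their Lorentz types}

\subsection{Gauge transformation and physical states}

Let $U$ be any finite-dimensional representation of $SL(2,\mathbb C)$. A field
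$\Psi$ is a section of the homogeneous bundle over $X$ with fibre $U$. A
\emph{source} $f$ is a smooth, compactly supported section of the antidual
bundle. We allow any gauge transformation
\begin{equation}\label{gauge}
\Psi\longrightarrow\Psi+\Gamma\zeta ,
\end{equation}
where $\Gamma$ is a $G$-covariant linear differential operator from another
such bundle. The case $\Gamma=0$ is included. The smeared field is gauge
invariant when the source is \emph{conserved}, $\Gamma^\dagger f=0$. We denote
by $\cD$ the module of $K$-finite sources and by $\cC\subset\cD$ the submodule
of conserved ones. They are dense among all sources and all conserved sources,
respectively.

A \emph{covariant two-point function} is a $G$-invariant Hermitian form
$S(f,g)$ on the sources, given by a distribution kernel. It defines a triplet
$V_g\subset V\subset V'$:
\begin{itemize}
\item[-] $V'$ is the quotient of $\cD$ by the radical of $S$;
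\item[-] $V$ is the image of $\cC$ in $V'$;
\item[-] $V_g=V\cap V^\perp$.
\end{itemize}
The \emph{physical module} $\cP=V/V_g$ carries a nondegenerate invariant form.
We call $S$ \emph{physically positive} if $S(f,f)\ge0$ for all conserved $f$.
This is the usual Gupta--Bleuler requirement \cite{SW}, since gauge invariant
fields must create physical states from the vacuum. The completion $\cH$ of
$\cP$ is then a continuous unitary representation of $G$, in which conserved
sources give smooth vectors.

A Lorentz type $(r,m)$ is called \emph{admissible} if
\begin{equation}\label{adm}
r\ge p\ge|m|\ge q,\qquad r-p\in\mathbb Z .
\end{equation}
We call $\Psi$ a \emph{potential} if $U$ contains no admissible type.

A symmetric tensor-spinor of any rank contains only types with $|m|=\frac12$.
For $q\ge\frac32$, any finite collection of such fields is therefore a
potential. This covers the vector-spinor of \cite{AA} with either of its gauge
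transformations, the Fang--Fronsdal fields \cite{FF}, and the partially
massless fields with their auxiliary fields \cite{DW}. The ghosts of these
fields may be included in $U$, with $\Gamma$ the linear BRST differential.

\subsection{Solutions of the Casimir equations}

The orbits of $K$ are the spheres $x^0=\sinh t$. The multiplicity space of a
given $K$-type of sections thus consists of functions of $t\in\mathbb R$ with
finitely many components. The principal part of $Q^{(1)}$ is the wave operator.
On these functions it is therefore an ordinary differential operator with
analytic coefficients and leading term $\pm\partial_t^2$. Three facts follow.
\begin{itemize}
\item[(F1)] A nonzero polynomial in $Q^{(1)}$ annihilates no nonzero
$K$-finite section of compact support.
\item[(F2)] $K$-finite eigensections of $Q^{(1)}$ are real analytic.
\item[(F3)] For real $\kappa$, an antilinear functional on $\cD^{r,m}$ that
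vanishes on $(Q^{(1)}-\kappa)\cD^{r,m}$ is the pairing with a smooth solution
of $Q^{(1)}\phi=\kappa\phi$ of type $(r,m)$.
\end{itemize}
For (F3), the retarded solution of $(Q^{(1)}-\kappa)g=f$ has compact support
exactly when $f$ annihilates the finite-dimensional space of such $\phi$.

\begin{proposition}\label{types}
Let $\cN\ne0$ be a module of smooth sections with Casimir values $\chi_p$.
Suppose that all its $K$-types have $m\ge q$, or that all have $m\le-q$. Then
its space of values $\cN(o)\subset U$ is nonzero and contains only admissible
Lorentz types.
\end{proposition}

\begin{proof}
If $\cN(o)=0$, all derivatives of every $\phi\in\cN$ vanish at $o$, because
$\cN$ is stable under the generators. Then $\cN=0$ by (F2).

Evaluation at $o$ commutes with the Lorentz generators. All rotation spins in
$\cN$ are at least $q$, and a Lorentz type $(r,m)$ contains the spin $|m|$.
Thus every type in $\cN(o)$ has $|m|\ge q$.

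Let $\cJ$ be the span of the functionals $\phi\mapsto\ell\big((D\phi)(o)\big)$
on $\cN$, with $\ell\in U^*$ and $D$ in the enveloping algebra. It is a
subrepresentation of the dual of $\cN$, and it is a sum of Lorentz types. These
include all types in $\cN(o)$, since each type is self-dual. The operators
(\ref{cas}) are unchanged under transposition, so they take the values $\chi_p$
on $\cJ$. By (\ref{product}), $Y_s(\chi_p)=0$ for some
$s\in\{|m|,\dots,r\}$. Since $s\ge q$, equation (\ref{Yval}) gives $s=p$.
\end{proof}

The next statement is the only place where the definition of a potential is
used.

\begin{proposition}\label{onto}
If $\Psi$ is a potential, then
\[
Z\,\cD^{p,q}\subset u_+\cD^{p,q-1},\qquad
Z\,\cD^{p,-q}\subset u_-\cD^{p,1-q}.
\]
\end{proposition}

\begin{proof}
The two inclusions are mirror images, so we prove the first. The quotient
$\cD^{p,q}/u_+\cD^{p,q-1}$ is annihilated by $Y=u_+u_-$. By (\ref{modY}) it is
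the direct sum of $\ker Z$ and $\ker(Q^{(1)}-\kappa_p)$. Suppose that the second
summand is nonzero. Then a nonzero antilinear functional vanishes on
$u_+\cD^{p,q-1}$ and on $(Q^{(1)}-\kappa_p)\cD^{p,q}$. By (F3) there is a smooth
section $\phi_0\ne0$ of $K$-type $(p,q)$ with
\[
Q^{(1)}\phi_0=\kappa_p\phi_0,\qquad u_-\phi_0=0 .
\]
It follows that $Y\phi_0=0$, so $\phi_0$ has the Casimir values $\chi_p$.

Let $M$ be the module of all $K$-finite smooth sections with these values. By
(\ref{Yval}) and (\ref{product}), $M^{r,m}=0$ for $q\le m\le r<p$. Define
\[
\cN^{r,m}=\{\phi\in M^{r,m}:\ u_-^{\,m-q+1}\phi=0\}
\quad\text{for }m=q,q+1,\dots,
\]
and $\cN^{r,m}=0$ for all other $m$. These spaces are stable under $u_-$ by
definition, under $u_+$ by (\ref{ladder}), and under $v_+$ by (\ref{square}).

It remains to consider $v_-\phi$ for $\phi\in\cN^{r,m}$. It vanishes if
$r\le p$. If $r>p$, put $\psi=u_-^{\,m-q+1}v_-\phi$. By (\ref{square}),
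$v_+\psi$ is a multiple of
\[
u_-^{\,m-q+1}v_+v_-\phi=-Y_r\,u_-^{\,m-q+1}\phi=0 .
\]
Hence $Y_r\psi=-v_-v_+\psi=0$. Since $Y_r(\chi_p)\ne0$, we get $\psi=0$.

Thus $\cN$ is a module. It contains $\phi_0$, and all its $K$-types have
$m\ge q$. By Proposition~\ref{types}, $U$ contains an admissible type, which is
a contradiction.
\end{proof}

\section{The helicity sum rule}

In this section $\Psi$ is a potential, $\Gamma$ is arbitrary, and $S$ is any
covariant two-point function. The lowest $K$-types of $\Pi^\pm_{p,q}$ are
$(p,\pm q)$. In $\Pi^+_{p,q}\oplus\Pi^-_{p,q}$ no generator leads from one to
the other. We shall connect them through sources that are not conserved.

Define
\[
\cG=\{g\in\cD^{p,q-1}:\ Yg\in\cC^{p,q-1}\},
\]
and associate with $g\in\cG$ the two sources
\begin{equation}\label{pair}
f_+=u_+g\in\cD^{p,q},\qquad f_-=u_-^{\,2q-1}g\in\cD^{p,-q}.
\end{equation}
\emph{Both are conserved.} Indeed, $\Gamma^\dagger f_\pm$ has compact support,
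has type $(p,\pm q)$, and is annihilated by $Y$. By (\ref{modY}) it is
annihilated by a nonzero polynomial in $Q^{(1)}$, so it vanishes by (F1).

Let
\begin{equation}\label{N}
N=\prod_{s=1-q}^{q-2}Y_s .
\end{equation}
Since $Y_{-q}=Y$, the identities (\ref{ladder}) give $u_-u_+=Y$ and
$u_+^{\,2q-1}u_-^{\,2q-1}=NY$ on the type $(p,q-1)$. Therefore, for
$g,g'\in\cG$,
\begin{equation}\label{sum}
\boxed{\,S(f_-,f'_-)=S(g,NYg')=S(f_+,Nf'_+)\,}
\end{equation}
and also
\begin{equation}\label{link}
Yf_-=u_-^{\,2q}f_+ .
\end{equation}
The middle term of (\ref{sum}) uses the covariance of $S$ on sources that are
not conserved.

By (\ref{Yval}), each of the $2q-2$ factors of $N$ is negative at each of the
points $\chi_q,\dots,\chi_p$. Hence
\begin{equation}\label{sign}
\operatorname{sign}N(\chi_s)=(-1)^{2q},\qquad s=q,\dots,p .
\end{equation}
For example, $N=1$ for the photon, while $N=Y_{-1/2}$ takes the value $-4$ for
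the massless spin-$\frac32$ field.

The pairs (\ref{pair}) reach all the conserved sources that we need:
\begin{equation}\label{reach}
Z\,\cC^{p,q}\subset\{f_+:g\in\cG\},\qquad
NZ\,\cC^{p,-q}\subset\{f_-:g\in\cG\}.
\end{equation}
To see this, let $f\in\cC^{p,q}$. Proposition~\ref{onto} gives $Zf=u_+g$, and
$Yg=u_-Zf$ is conserved, so $g\in\cG$. If instead $f\in\cC^{p,-q}$, write
$Zf=u_-g_1$. Then $Yg_1=u_+Zf$ is conserved. Thus $g=u_+^{\,2q-2}g_1$ belongs to
$\cG$, and (\ref{ladder}) gives $f_-=Nu_-g_1=NZf$.

\begin{theorem}\label{nogo}
Let $p\ge q\ge\frac32$ be half-integers, and let $U$ contain no admissible
type. For every gauge transformation (\ref{gauge}) and every physically
positive covariant two-point function, the Hilbert space $\cH$ contains neither
$\Pi^+_{p,q}$ nor $\Pi^-_{p,q}$.
\end{theorem}

\begin{proof}
No field equation is assumed, so the Casimir operators may have continuous
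spectrum. In the direct integral decomposition of $\cH$ into irreducible
representations, they act on smooth vectors as multiplication by real
functions. Let $P(\Delta)$, $\Delta\subset\mathbb R^2$, be their joint spectral
projections. These commute with $G$, and hence with $u_\pm$.

Take $g\in\cG$ and put $\mu_\pm(\Delta)=\|P(\Delta)f_\pm\|^2$. These positive
measures have finite moments. Applying $P(\Delta)$ to (\ref{link}), and using
$u_+^{\,2q}u_-^{\,2q}=Y^2N$ on the type $(p,q)$, we find
\[
\int_\Delta Y^2\,d\mu_-=\int_\Delta Y^2N\,d\mu_+
\]
for every Borel set $\Delta$. Thus $d\mu_-=N\,d\mu_+$ away from the line $Y=0$.
On the other hand, (\ref{sum}) says that $\int d\mu_-=\int N\,d\mu_+$ over the
whole plane. The same equality therefore holds on the line $Y=0$.

By (\ref{modY}), the restrictions of $\mu_\pm$ to this line are carried by the
points $\chi_q,\dots,\chi_p$. With (\ref{sign}) we obtain
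\[
\sum_{s=q}^{p}\Big(\mu_-(\{\chi_s\})+|N(\chi_s)|\,\mu_+(\{\chi_s\})\Big)=0 .
\]
All terms are nonnegative, so $P(\{\chi_p\})f_\pm=0$.

Since $Z(\chi_p)N(\chi_p)\ne0$, equation (\ref{reach}) shows that
$P(\{\chi_p\})$ annihilates the image of $\cC^{p,\pm q}$. This image is dense in
the corresponding multiplicity space of $\cH$. Hence $\cH$ has no nonzero
vector of type $(p,\pm q)$ with Casimir values $\chi_p$. A copy of
$\Pi^\pm_{p,q}$ would contain one.
\end{proof}

\begin{theorem}\label{signature}
Let $p\ge q\ge1$, and let $U$ contain no admissible type. Let $S$ be a covariant
two-point function such that the Casimir operators take the values $\chi_p$ on
$\cP$. Then there is a linear bijection $\cP^{p,q}\to\cP^{p,-q}$ that multiplies
the form by $(-1)^{2q}$.

In particular, suppose that $\cP$ is a finite sum of copies of $\Pi^\pm_{p,q}$,
and that the copies of $\Pi^+_{p,q}$ have signature $(n_1,n_2)$. Then the copies
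of $\Pi^-_{p,q}$ have signature $(n_2,n_1)$ for half-integer spin, and
$(n_1,n_2)$ for integer spin.
\end{theorem}

\begin{proof}
By (\ref{reach}), the two maps $\cG\to\cP^{p,\pm q}$ defined by (\ref{pair}) are
onto. By (\ref{sum}), the forms that they induce on $\cG$ differ by the nonzero
factor $N(\chi_p)$. The forms on $\cP^{p,\pm q}$ are nondegenerate, so the two
maps have the same kernel. The required bijection is
$f_+\mapsto|N(\chi_p)|^{-1/2}f_-$.
\end{proof}

Theorem~\ref{nogo} also applies to states that are not invariant. Suppose that
the anticommutator of a potential with its adjoint is a covariant c-number
distribution. In any Hilbert space representation of the gauge invariant
smeared fields, it is nonnegative on conserved sources. We may therefore take
the anticommutator itself as $S$. If its physical module contains
$\Pi^+_{p,q}$ or $\Pi^-_{p,q}$, with half-integer $q\ge\frac32$, then the gauge
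invariant algebra has no positive state at all.

\section{Two-point functions}

From now on $p\ge q\ge\frac32$ are half-integers. We obtain all the two-point
functions from that of the photon, by tensoring with a finite-dimensional
representation and projecting with the Casimir operator. This is the
translation principle of representation theory \cite{Kostant,Zuckerman}, which
also underlies the weight-shifting operators of \cite{KKS}.

Let $\sigma=1+x\cdot x'$, and let $T^\pm$ be the forward and backward tubes of
the complex hyperboloid. On $T^-\times T^+$ the function $\sigma$ avoids
$(-\infty,0]$ \cite{BM}. Its powers and its logarithm are understood as boundary
values from this domain. We start from
\begin{equation}\label{omega}
\omega_{\alpha\alpha'}(x,x')=\frac{\theta_\alpha\cdot\theta'_{\alpha'}}{\sigma},
\qquad\text{that is,}\qquad \omega=\frac{dx\cdot dx'}{\sigma}.
\end{equation}
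Up to normalization, $-\omega$ is the photon two-point function in a conformal
gauge (compare \cite{Adler,FHQR}). It is physically positive for $\Gamma=d$, and
its physical module is $\Pi^+_{1,1}\oplus\Pi^-_{1,1}$. A direct proof is given
in Appendix A.2.

Let $E$ be the irreducible finite-dimensional representation of $G$ with highest
weight $\nu=(p-1,q-1)$. It consists of $\gamma$-traceless ambient
tensor-spinors with two rows of lengths $p-\frac32$ and $q-\frac32$.
Contraction with $\eta$ and $\gamma^0$ gives a nondegenerate invariant Hermitian
form $h$ on $E$. As in the frame-like description of higher spins
\cite{Vasiliev,SV}, the field is a one-form with values in $E$:
\begin{equation}\label{frame}
\Psi\longrightarrow\Psi+d\zeta,\qquad F=d\Psi .
\end{equation}

The Lorentz types of $E$ satisfy $p-1\ge r\ge q-1\ge|m|$. A one-form index
changes either $r$ or $m$ by one unit, so $\Psi$ is a potential. The two-form
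$F$ contains only two admissible types, $(p,q)$ and $(p,-q)$. One lies in its
self-dual part and the other in its anti-self-dual part. The field equation
states that all other components of $F$ vanish.

For $p=q=\frac32$, $\Psi_\alpha$ is the vector-spinor, with gauge transformation
$\partial^\top_\alpha\zeta$. The field equation is then the Rarita--Schwinger
equation $\gamma^\beta F_{\beta\alpha}=0$. After multiplication by $\slashed x$
it is the gauge invariant first order equation of \cite{AA}.

For a weight $\mu$ of $E$ put $\kappa(\mu)=-\mu_1(\mu_1+3)-\mu_2(\mu_2+1)$. Then
$\kappa(\nu)=\kappa_p$, and $\kappa(\mu)>\kappa_p$ for every other weight. We
use two known results.
\begin{itemize}
\item[-] The product $\prod_\mu\big(Q^{(1)}-\kappa(\mu)\big)$, taken over the
weights of $E$ with their multiplicities, annihilates $\Pi^\pm_{1,1}\otimes E$.
The infinitesimal characters in this tensor product are among the
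$(\frac32,\frac12)+\mu$ \cite{Kostant}.
\item[-] Translation between regular parameters in the same Weyl chamber takes
a discrete series to the discrete series with the translated parameter
\cite{Zuckerman}. Here this says that the summand of $\Pi^\pm_{1,1}\otimes E$
belonging to $(\frac32,\frac12)+\nu$ is $\Pi^\pm_{p,q}$.
\end{itemize}
The weight $\nu$ has multiplicity one. The real polynomial
\begin{equation}\label{T}
\cT=\prod_{\mu\ne\nu}\frac{Q^{(1)}-\kappa(\mu)}{\kappa_p-\kappa(\mu)}
\end{equation}
therefore projects $\Pi^\pm_{1,1}\otimes E$ onto $\Pi^\pm_{p,q}$. We define
\begin{equation}\label{S}
S_{\alpha\alpha'}(x,x')=\epsilon\,\cT
\left[\frac{\theta_\alpha\cdot\theta'_{\alpha'}}{1+x\cdot x'}\,\mathbf 1_E\right],
\qquad\epsilon=\pm1 .
\end{equation}
Here $Q^{(1)}$ acts on $E$-valued one-forms in the variable $x$, and the indices
of $E$ are contracted with the sources by means of $h$.

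\begin{theorem}\label{existence}
The function (\ref{S}) has the following properties.
\begin{enumerate}
\item[a)] \textbf{Hermiticity, covariance and transversality}: it is a covariant
two-point function, and $x\cdot S=0=S\cdot x'$.
\item[b)] \textbf{Normal analyticity}: it is the boundary value from
$T^-\times T^+$ of a rational function with poles only at $(z-z')^2=0$.
\item[c)] \textbf{Locality}: if the permuted two-point function is defined as
minus the boundary value from $T^+\times T^-$, the anticommutator is supported
on the light cone.
\item[d)] \textbf{Physical space}: $\cP=\Pi^+_{p,q}\oplus\Pi^-_{p,q}$. For one
choice of $\epsilon$ the form is positive on $\Pi^+_{p,q}$ and negative on
$\Pi^-_{p,q}$.
\item[e)] \textbf{Field equation}: for every conserved source $g$, the wave
function $\Psi_g=S(\cdot,g)$ satisfies the gauge invariant field equation.
\end{enumerate}
\end{theorem}

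\begin{proof}
The operator $\cT$ is covariant, and it is symmetric for the invariant Hermitian
form $\omega\otimes h$. This gives a). It is a differential operator with
polynomial coefficients, which gives b). The two boundary values agree where
$\sigma\ne0$, which gives c).

An $E$-valued source is conserved when each of its components is. The physical
module of $\omega\otimes h$ is therefore
$(\Pi^+_{1,1}\oplus\Pi^-_{1,1})\otimes E$. On it $\cT$ is a symmetric projection,
so the form is nondegenerate on the range of $\cT$. This range is $\cP$. Its two
summands are inequivalent and irreducible, so they are orthogonal, and on each
the form is a nonzero multiple of the unitary one. The two signs are opposite by
Theorem~\ref{signature}. This proves d).

Let $g\in\cC$. The pairing of $F_g=d\Psi_g$ with a two-form source $f_2$ is
$S(d^\dagger f_2,g)$. The sources $d^\dagger f_2$ are conserved. Every conserved
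source has this form, because $H^3_c(\mathbb R\times S^3)=0$. Hence
$g\mapsto F_g$ embeds $\cP$ in the $E$-valued two-forms. The $F_g$ are smooth,
since they solve the ordinary differential equations of Section 3.2. By
Proposition~\ref{types} and covariance, they have only the components
$(p,\pm q)$. This proves e) for $K$-finite $g$, and the general case follows by
density.
\end{proof}

For the massless spin-$\frac32$ field the projection is carried out in Appendix
A.3. Up to its overall sign and covariant pure gauge terms, (\ref{S}) becomes
\begin{equation}\label{gravitino}
S_{\alpha\alpha'}=\frac{1}{2\sigma^2}\Big[
\theta_\alpha\cdot\theta'_{\alpha'}\big(2\sigma+\gamma_{\beta\delta}x^\beta x'^\delta\big)
-\theta_\alpha^{\ \beta}\,\theta'^{\ \delta}_{\alpha'}
\big(\sigma\gamma_{\beta\delta}+\gamma_{\beta\delta\kappa\lambda}x^\kappa x'^\lambda\big)\Big].
\end{equation}
Here $\gamma_{\beta\delta}$ and $\gamma_{\beta\delta\kappa\lambda}$ are
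antisymmetrized products of unit weight. This kernel is Hermitian and also has
the properties a)--e). We do not claim that it solves the gauge fixed equation
of \cite{AA}. By Theorem~\ref{signature}, no other covariant gauge can change the
relative sign in d).

Finally, we show that the hypothesis of Theorem~\ref{nogo} on $U$ is exactly the
right one.

\begin{theorem}\label{converse}
Let $U$ contain an admissible type. For either sign there is a covariant
two-point function on $U$ that is positive on all sources and has
$\cH=\Pi^\pm_{p,q}$, with $\Gamma=0$.
\end{theorem}

\begin{proof}
On conserved sources, split $\omega$ into its two helicity parts by the
orthogonal projections in the photon Hilbert space. Each part is continuous and
invariant. Inserting them in (\ref{S}) and adjusting the signs gives two
continuous, invariant, nonnegative forms $S_\pm$ on the conserved $E$-valued
sources. Their completions are $\Pi^\pm_{p,q}$.

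Fix one of the two representations. The map $g\mapsto F_g$ embeds it in the
$E$-valued two-forms. The antipodal map $x\to-x$ commutes with $G$ and reverses
the orientation of $X$, so it exchanges self-dual and anti-self-dual forms.
Composing with it if necessary, and using Proposition~\ref{types}, we can arrange
that the values at $o$ contain whichever of the types $(p,q)$, $(p,-q)$ we wish.

Let $(r,m)$ be an admissible type of $U$. By the mirror symmetry we may take
$m>0$, and we choose $(p,q)$. In the representation $\cJ$ of
Proposition~\ref{types}, the map $v_+^{\,r-p}u_+^{\,m-q}$ is injective on the
Lorentz type $(p,q)$, by (\ref{Yval}) and (\ref{ladder}). Hence $\cJ$ contains
$(r,m)$. By complete reducibility, this copy lifts to a Lorentz covariant linear
function of a finite jet at $o$. It defines a covariant differential operator
with values in $U$ that does not vanish on the embedded module.

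Let $J$ be the adjoint of the resulting map from $\Psi$ to sections of $U$. That
map factors through $d$, so $J$ sends sources continuously and covariantly to
conserved sources. The form $S_\pm(Jf,Jg)$ is covariant, nonnegative and nonzero.
Its completion is $\Pi^\pm_{p,q}$ by irreducibility.
\end{proof}

\section{Conclusions}

We have determined which covariant fields can carry the massless and partially
massless fermions of four-dimensional de Sitter space with a positive physical
norm. They are exactly the fields with a Lorentz component satisfying
(\ref{adm}), and these need no gauge symmetry. For potentials, the covariant
construction begun in \cite{AA} extends to every half-integer spin and depth,
but the two helicities always have opposite signs. The negative norms found in
\cite{HL,BLT,BL} are therefore not a feature of the actions used there. It also
follows that no change of gauge makes the two-point functions of the potentials
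in the positive quantizations of \cite{HL,ABLS} covariant.

The theorems assume finitely many components, a linear local gauge
transformation, and covariance on all sources. They do not exclude potentials
that are covariant only up to a gauge transformation. For a nonlinear gauge
symmetry, as in supergravity, they apply to the linearized theory.

\appendix
\section{Appendix}

\subsection{The proof of equations (\ref{ladder}) and (\ref{square})}

Let $\tau=(r,m)$ and $n=r+1$, so that $\dim\tau=n^2-m^2$. Let $P_\tau$ be the
isotypic projection. The boosts connect $\tau$ only with
$\tau'=(r,m\pm1)$ and $\tau'=(r\pm1,m)$. By the Wigner--Eckart theorem,
\[
P_{\tau'}B_aP_\tau=b_{\tau'\tau}\otimes c_a^{\tau'\tau},
\]
where the Clebsch--Gordan maps $c_a^{\tau'\tau}:\tau\to\tau'$ do not depend on
the module. We choose them with $c_a^{\tau\tau'}=-(c_a^{\tau'\tau})^\dagger$ and
$\sum_a\operatorname{tr}c_a^\dagger c_a=\frac12$. The $b_{\tau'\tau}$ are the
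operators $u_\pm,v_\pm$, and they have the stated adjoints. By Schur's lemma,
\[
A_{\tau'}\equiv-\sum_aP_\tau B_aP_{\tau'}B_aP_\tau
=\frac{b_{\tau\tau'}b_{\tau'\tau}}{2(n^2-m^2)} .
\]

If an operator $\varphi$ acts as a number $\varphi_\tau$ on each type, then on
the type $\tau$
\[
\sum_a[B_a,[B_a,\varphi]]=2\sum_{\tau'}(\varphi_{\tau'}-\varphi_\tau)A_{\tau'},
\qquad
\sum_a[B_a,\varphi]^2=\sum_{\tau'}(\varphi_{\tau'}-\varphi_\tau)^2A_{\tau'} .
\]
Since $(W_0,W_a)$ is a five-vector, $\sum_a[B_a,[B_a,W_0]]=4W_0$. Since $Q^{(1)}$
is central, (\ref{comm}) gives $[B_a,C_K]=-\sum_b\{R_{ab},B_b\}$. Hence
$\sum_a[B_a,[B_a,C_K]]=4C_K-6\sum_aB_a^2$.

Write $A_\pm$ for $\tau'=(r,m\pm1)$ and $A'_\pm$ for $\tau'=(r\pm1,m)$. The two
double commutators and the definitions (\ref{cas}) give
\begin{align*}
(A_++A_-)+(A'_++A'_-)&=Q^{(1)}+n^2+m^2-1,\\
n^2(A_++A_-)+m^2(A'_++A'_-)&=Q^{(2)}+n^2m^2,\\
n(A_+-A_-)+m(A'_+-A'_-)&=2nm,\\
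m(A_+-A_-)+n(A'_+-A'_-)&=Q^{(1)}+2(n^2+m^2-1).
\end{align*}
Eliminating $A'_\pm$, we find
\begin{align*}
(n^2-m^2)(A_++A_-)&=Q^{(2)}-m^2Q^{(1)}-m^4+m^2,\\
(n^2-m^2)(A_+-A_-)&=-mQ^{(1)}-2m^3+2m .
\end{align*}
Thus $2(n^2-m^2)A_+=Y_m$ and $2(n^2-m^2)A_-=Y_{m-1}$. The system is symmetric
under $n\leftrightarrow m$, $A\leftrightarrow A'$. Therefore
$2(n^2-m^2)A'_+=-Y_n$ and $2(n^2-m^2)A'_-=-Y_{n-1}$. This is (\ref{ladder}).

For (\ref{square}), identify $M^{r,m}$ with the highest weight vectors $\phi$ of
spins $(j,k)$, where $2j=r+m>0$. Let $B_{++}$ be the complex boost of weight
$(\frac12,\frac12)$. Let $J_-$ be the lowering operator of the first $SU(2)$, and
put $B_{-+}=[J_-,B_{++}]$. Up to nonzero constants,
\[
v_+\phi=B_{++}\phi,\qquad u_-\phi=(2jB_{-+}-B_{++}J_-)\phi .
\]
The commutator $[B_{-+},B_{++}]$ is a rotation generator of weight $(0,1)$, so it
annihilates $\phi$. Consequently
\[
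\big((2j+1)B_{-+}-B_{++}J_-\big)B_{++}\phi=B_{++}(2jB_{-+}-B_{++}J_-)\phi ,
\]
which is (\ref{square}).

\subsection{The photon function (\ref{omega})}

We write $\simeq$ for equality up to terms $d(\cdots)+d'(\cdots)$, which vanish
on conserved sources. Use the coordinates $x=(\tan\rho,\mathbf n/\cos\rho)$, with
$\mathbf n\in S^3$ and $|\rho|<\pi/2$. Then
\[
\sigma=\frac{\sigma_0}{2\cos\rho\cos\rho'},\qquad
\sigma_0=2(\cos T-\mathbf n\cdot\mathbf n'),\qquad T=\rho-\rho'-i0 .
\]
We have $\omega=dd'\sigma/\sigma$. Multiplying $\sigma$ by a function of $x$ and
a function of $x'$ changes this only by pure gauge terms. The generating function
of the hyperspherical harmonics $\mathrm Y_{Llm}$ then gives
\[
-\frac{\omega}{4\pi^2}\simeq(d\mathbf n\cdot d\mathbf n'-\cos T\,d\rho\,d\rho')
\sum_{L,l,m}\frac{e^{-i(L+1)T}}{L+1}\,
\mathrm Y_{Llm}(\mathbf n)\,\overline{\mathrm Y_{Llm}(\mathbf n')} .
\]
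A conserved source is a density $(f^\rho,\mathbf f)$ with
$\partial_\rho f^\rho+\operatorname{div}\mathbf f=0$. Its possible $K$-types are
$(L,\pm1)$ and $(L,0)$. For a function $a(\rho)$ of compact support put
$a_L=\int e^{iL\rho}a\,d\rho$.

In the types $(L,\pm1)$, $L\ge1$, we have $f^\rho=0$ and
$\mathbf f=a(\rho)\mathbf Y$, where $\mathbf Y$ is a normalized transverse vector
harmonic. Its Cartesian components are scalar harmonics of degree $L$. The form
$-\omega/4\pi^2$ therefore equals $|a_{L+1}|^2/(L+1)$, which is nonnegative and of
rank one.

In the type $(0,0)$, conservation and compact support force $f=0$. In the type
$(L,0)$, $L\ge1$, they give
\[
f^\rho=a\,\mathrm Y,\qquad \mathbf f=\frac{a'\,\nabla\mathrm Y}{L(L+2)} ,
\]
with $\mathrm Y$ a normalized harmonic of degree $L$. If $\hat{\mathrm Y}$ is the
corresponding harmonic polynomial, then
$\nabla\mathrm Y=\partial\hat{\mathrm Y}-L\mathbf n\hat{\mathrm Y}$ and
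$\|\partial\hat{\mathrm Y}\|^2=L(2L+2)$. The part of degree $L-1$ of
$\nabla\mathrm Y$ is $\frac{L+2}{2L+2}\partial\hat{\mathrm Y}$, with squared norm
$L(L+2)^2/(2L+2)$. The remainder has degree $L+1$ and squared norm
$L^2(L+2)/(2L+2)$. The spatial components thus contribute
\[
\frac{|a_L|^2+|a_{L+2}|^2}{2L+2}.
\]
The time component contributes the same amount with the opposite sign, so the
form vanishes on these types.

The physical module is therefore positive and contains each type $(L,\pm1)$ once.
On it $u_\pm=0$, so $Y_0=Y_1=0$ by (\ref{ladder}). Hence $Q^{(1)}=Q^{(2)}=0$.
Each of the two sequences $m=\pm1$ is irreducible, since $v_-v_+=-Y_{L+1}\ne0$.
They are $\Pi^\pm_{1,1}$.

\subsection{The proof of equation (\ref{gravitino})}

Here $E=\mathbb C^4$. Put $\xi=dx$ and $\xi'=dx'$, and let $\gamma(\cdots)$ denote
the antisymmetrized product of slashed vectors. On spinor-valued forms,
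$Q^{(1)}=Q^{(1)}_{\rm form}+\fD-\frac52$. The first term ignores the spinor index.
The first order operator $\fD$ multiplies matrices from the left and is determined
by
\[
\fD(x\cdot e)=\gamma(x,e),\qquad \fD(\xi\cdot e)=\gamma(\xi,e)
\]
for constant vectors $e$. It commutes with $d$, $d'$ and $Q^{(1)}_{\rm form}$.

By Appendix A.2, $Q^{(1)}_{\rm form}\omega$ vanishes on conserved sources, so we
may omit $Q^{(1)}_{\rm form}$. The four values of $\kappa(\mu)+\frac52$ are
$0,1,3,4$. Thus, on conserved sources,
\[
\cT\omega=-\tfrac1{12}(\fD-1)(\fD-3)(\fD-4)\,\omega .
\]

Set $c=x\cdot x'=\sigma-1$, $a=d\sigma=\xi\cdot x'$ and $b=d'\sigma=x\cdot\xi'$.
Set also $\Phi=\gamma(x,x',\xi,\xi')$ and $\Theta=\Phi/\sigma^2$. The Clifford
algebra gives
\begin{align*}
\fD\gamma(x,x')&=3\gamma(x,x')+4c,\qquad
\fD\gamma(\xi,\xi')=3\gamma(\xi,\xi')+4\,\xi\cdot\xi',\\
\gamma(x,x')^2&=c^2-1,\qquad
\{\gamma(x,x'),\gamma(\xi,\xi')\}=2\Phi+2ab,\\
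\fD\Phi&=2\Phi+2\big[c\,\gamma(\xi,\xi')+b\,\gamma(x',\xi)-a\,\gamma(x,\xi')
+(\xi\cdot\xi')\gamma(x,x')\big],\\
\gamma(x,x')\Phi&=(c^2-1)\gamma(\xi,\xi')+b\,\gamma(x+cx',\xi)
-a\,\gamma(x'+cx,\xi')+ab\,\gamma(x,x').
\end{align*}
With $\fD\sigma=\gamma(x,x')$ and the Leibniz rule we obtain
\begin{align*}
\fD\omega&=\frac{\gamma(\xi,\xi')}{\sigma}
-\frac{(\xi\cdot\xi')\gamma(x,x')}{\sigma^2},\\
\fD^2\omega&=3\fD\omega-2\Theta+2\,dd'\ln\sigma,\\
\fD\Theta&=2\Theta-\fD\omega
+d\Big[\frac{b\,\gamma(x,x')-\gamma(x'-x,\xi')}{\sigma^2}\Big]
+d'\Big[\frac{\gamma(\xi,x')}{\sigma}-\frac{\gamma(x'-x,\xi)}{\sigma^2}\Big].
\end{align*}
The second identity gives
\[
\tfrac14(\fD-1)(\fD-4)\,\omega\simeq\Sigma\equiv\omega-\tfrac12(\fD\omega+\Theta).
\]
The second and third together give $\fD\Sigma\simeq0$. Hence $\cT\omega$ and
$\Sigma$ agree on conserved sources, and $\Sigma$ is the kernel (\ref{gravitino}).

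\end{document}
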